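\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Basis}{Basis}
\DeclareMathOperator{\Sum}{Sum}
\DeclareMathOperator{\Par}{Par}
\renewcommand{\theenumi}{\alph{enumi}}

\title[Rank two matrix completion]{Rank two matrix completion is universal over fields and decidable over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deciding whether a partial matrix has a completion of rank at most $3$ over an integral domain is as hard as solving polynomial equations over that domain, by a theorem of Shitov. We determine what happens in rank $2$ over fields and over $\ZZ$. Every closed subscheme of a torus over $\ZZ$ is isomorphic to the scheme $X(A)$ of rank $2$ completions of a partial matrix $A$ with entries $0$ and $1$. Hence over any field, rank $2$ is already as hard as solving polynomial equations, and over $\RR$ it is $\exists\RR$-complete. Over $\ZZ$, where rank $3$ is undecidable, rank $2$ is NP-complete. Using a forest attached to each completion, we show that the integer points of $X(A)$ form finitely many polynomial families, and that one of them has polynomial size if any exists.
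\end{abstract}

\maketitle

\section{Introduction}

A \emph{partial matrix} $A$ of size $m\times n$ consists of a set $E\subset[m]\times[n]$ of positions and an integer $a_{ij}$ for each $(i,j)\in E$. We call these integers the \emph{known entries}. Let $R$ be a commutative ring. A \emph{completion} of $A$ over $R$ is a matrix $Z\in R^{m\times n}$ such that $z_{ij}=a_{ij}$ for all $(i,j)\in E$ and all $3\times 3$ minors of $Z$ vanish. If $R$ is an integral domain, the second condition says that $Z$ has rank at most $2$. The completions are the $R$-points of an affine scheme over $\ZZ$, which we denote by $X(A)$.

We write $\MC_2(R)$ for the problem of deciding whether a given partial matrix has a completion over $R$, and $\MC_r(R)$ for the analogous problem in rank $r$. These are special cases of the problem $\Eq(R)$ of deciding whether a system of polynomial equations with integer coefficients has a solution in $R$. The problem $\Eq(\RR)$ is complete for the class $\exists\RR$, the problem $\Eq(\QQ)$ is Hilbert's tenth problem over $\QQ$, and $\Eq(\ZZ)$ is undecidable.

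Completion to rank $1$ over a field is solved by propagating the known entries. Peeters \cite{Pee96} proved NP-hardness results for completion to a fixed rank. Buss, Frandsen and Shallit \cite{BFS99} showed that rank minimization is as hard as solving polynomial equations if an unknown may occur in several positions. Shitov \cite{Shi16} removed the repeated unknowns and showed that $\MC_3(R)$ is equivalent to $\Eq(R)$ for integral domains $R$. In particular, $\MC_3(\ZZ)$ is undecidable. As far as we know, the exact complexity of the remaining case, rank $2$, has been open. Hardness results for planar linkages \cite{Sch13} and for positive semidefinite matrices of bounded rank \cite{ELV13,BCP22} use a Euclidean structure which a rectangular matrix does not have. Bernstein's description of the rank $2$ problem by tree metrics \cite{Ber17} concerns generic entries. In this paper we settle the rank $2$ case over all fields and over $\ZZ$.

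In Section 2, we describe completions as configurations of vectors in $R^2$ and collect three constraints that known entries can impose on these vectors. In Section 3, we combine the constraints to add and multiply. This follows the pattern of von Staudt's constructions, which also underlie the universality theorem of Mn\"ev \cite{Mne88}. Our constructions work only with units of $R$. Over a field with more than two elements this costs nothing, but over $\ZZ$ it leaves only the values $\pm1$.

In Section 4, we show that no other construction can encode arbitrary equations over $\ZZ$. The directions of the vectors in an integer completion form a graph. Each $2$-connected piece of this graph has only finitely many shapes up to $\SL_2(\ZZ)$, and the pieces are glued along a forest with one free integer for each gluing. We obtain the following theorem.

\begin{theorem}\label{thm-main}
\begin{enumerate}
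\item Every closed subscheme of a torus $\Spec\ZZ[y_1^{\pm1},\dots,y_k^{\pm1}]$ is isomorphic to $X(A)$ for a partial matrix $A$ with known entries in $\{0,1\}$.
\item For every field $K$, the problems $\MC_2(K)$ and $\Eq(K)$ are polynomial time equivalent. In particular, $\MC_2(\RR)$ is $\exists\RR$-complete, and $\MC_2(\QQ)$ is equivalent to Hilbert's tenth problem over $\QQ$.
\item For every partial matrix $A$, the set $X(A)(\ZZ)$ is the union of the images of finitely many polynomial maps $\ZZ^k\to\ZZ^{m\times n}$. The problem $\MC_2(\ZZ)$ is NP-complete.
\end{enumerate}
The hardness statements hold already for known entries in $\{0,1\}$.
\end{theorem}

Part (a) is theorem \ref{thm-universal} and part (b) is corollary \ref{cor-fields}. Part (c) combines theorem \ref{thm-integer} and corollary \ref{cor-np}.

Rings between $\ZZ$ and $\QQ$ are not covered by (b) or (c). By (a), an algorithm for $\MC_2(R)$ would decide whether a polynomial system has a solution in units of $R$. We know of no such algorithm for rings of $S$-integers in general, for instance for $R=\ZZ[1/30]$.

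\section{The scheme $X(A)$ as a space of vector configurations}

A matrix of rank $2$ is the table of pairings between two families of vectors in the plane. To make these vectors unique, we fix a basis inside the matrix. Throughout this section $R$ is any commutative ring.

\subsection{Framed partial matrices}

\begin{definition}
A partial matrix $A$ is \emph{framed} if its upper left $2\times2$ block is known and equal to the identity. A \emph{realization} of a framed partial matrix over $R$ assigns a vector $u_i\in R^2$ to each row and a vector $v_j\in R^2$ to each column, such that
\[
u_1=v_1=e_1,\qquad u_2=v_2=e_2,\qquad u_i\cdot v_j=a_{ij}\quad\text{for all }(i,j)\in E.
\]
Here $e_1,e_2$ is the standard basis and the dot is the standard pairing.
\end{definition}

\begin{lemma}\label{lem-framed}
Let $A$ be framed. The map $(u,v)\mapsto(u_i\cdot v_j)_{i,j}$ is a bijection from the realizations of $A$ over $R$ to $X(A)(R)$, and it is natural in $R$.
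\end{lemma}

\begin{proof}
The $3\times3$ minors of $(u_i\cdot v_j)$ vanish by the Cauchy--Binet formula. Conversely, let $Z$ be a completion. The only candidates for its vectors are $u_i=(z_{i1},z_{i2})$ and $v_j=(z_{1j},z_{2j})$. The equality $z_{ij}=u_i\cdot v_j$ is clear if $i\le2$ or $j\le2$. If $i,j\ge3$, it holds because the minor with rows $1,2,i$ and columns $1,2,j$ equals $z_{ij}-u_i\cdot v_j$.
\end{proof}

\subsection{Constraints on the columns}

From now on we use the same letter for a row or column and for its vector, so the first two columns are $e_1$ and $e_2$. A known entry in the first or second row prescribes the first or second coordinate of a column. Further conditions are imposed by adding rows.

\begin{definition}
Let $A$ be framed. In each of the following operations, the columns named are distinct, and all entries that are not mentioned are left unknown.
\begin{enumerate}
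\item To impose $\Basis(p,q)$, add two rows $u,u'$ with
\[
u\cdot p=1,\qquad u\cdot q=0,\qquad u'\cdot p=0,\qquad u'\cdot q=1.
\]
\item To impose $\Sum(p,q;r)$, add two rows as in (a), and also prescribe $u\cdot r=u'\cdot r=1$.
\item To impose $\Par(s;r)$, add one row $u$ with $u\cdot e_2=1$ and $u\cdot s=u\cdot r=0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-constraints}
Fix the vectors of the columns, and assume in case (c) that $s=(1,\sigma)$. There is at most one way to assign vectors to the new rows. It exists if and only if, respectively,
\begin{enumerate}
\item $\det(p,q)$ is a unit,
\item $\det(p,q)$ is a unit and $r=p+q$,
\item the coordinates of $r=(r_1,r_2)$ satisfy $r_2=\sigma r_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the matrix with columns $p,q$. The equations in (a) say that $u,u'$ are the rows of a left inverse of $M$. Such an inverse exists exactly if $\det M$ is a unit, and then it equals $M^{-1}$. The two further equations in (b) say that $M^{-1}r=(1,1)$, that is, $r=p+q$. In (c), the equations $u\cdot e_2=1$ and $u\cdot s=0$ give $u=(-\sigma,1)$, so the last equation reads $r_2=\sigma r_1$.
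\end{proof}

\section{Universality of $X(A)$}

In this section we build a partial matrix from a system of equations in units, and then derive the complexity of $\MC_2(K)$ for fields $K$.

\begin{definition}
A \emph{unit system} in the unknowns $y_1,\dots,y_k$ is a finite list of equations, each of which equates two sums of monomials with coefficient $1$. Monomials are written out as products and may be repeated, and a sum may be empty. The \emph{scheme} of the system is the closed subscheme of $\Spec\ZZ[y_1^{\pm1},\dots,y_k^{\pm1}]$ that it defines.
\end{definition}

The $R$-points of this scheme are the solutions in units of $R$. Every closed subscheme of the torus arises in this way. Indeed, its ideal is finitely generated, and for each generator we can clear denominators, move the negative terms to the other side, and replace coefficients by repetition.

\begin{theorem}[Universality of $X(A)$]\label{thm-universal}
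Given a unit system with scheme $Y$, one can construct in polynomial time a framed partial matrix $A$ with known entries in $\{0,1\}$ such that $X(A)\cong Y$.
\end{theorem}

\begin{proof}
We first simplify the system. Add an unknown $y_0$ with the equation $y_0=1$, and add unknowns for the successive partial products of each monomial. The new unknowns are units determined by the old ones, so $Y$ does not change. Finally, add $y_0$ to both sides of each original equation. Apart from $y_0=1$, every equation now has one of the forms
\[
y_{a_1}+\dots+y_{a_l}=y_{b_1}+\dots+y_{b_{l'}}\quad(l,l'\ge1),
\qquad\qquad y_ay_b=y_d.
\]

Start with the $2\times2$ identity matrix. For each unknown $y_a$ add a column $q_a$, prescribe its first coordinate to be $0$, and impose $\Basis(e_1,q_a)$. By lemma \ref{lem-constraints}, this says exactly that $q_a=(0,y_a)$ for a unit $y_a$. Prescribe the second coordinate of $q_0$ to be $1$.

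Let us next encode an equation of the first form. Add columns $s_1,\dots,s_{l-1}$, columns $s'_1,\dots,s'_{l'-1}$, and one more column which we call both $s_l$ and $s'_{l'}$. Put $s_0=s'_0=e_1$, and impose
\[
\Sum(s_{i-1},q_{a_i};s_i)\quad(1\le i\le l),\qquad
\Sum(s'_{i-1},q_{b_i};s'_i)\quad(1\le i\le l').
\]
These constraints force $s_i=(1,y_{a_1}+\dots+y_{a_i})$ and $s'_i=(1,y_{b_1}+\dots+y_{b_i})$. The determinants that have to be units are the $y_{a_i}$ and the $y_{b_i}$, so no condition is put on the partial sums. Hence the new vectors exist if and only if the two expressions for $s_l=s'_{l'}$ agree, and then they are unique.

Now consider an equation $y_ay_b=y_d$. Add five columns $s,t,p,r,r'$ and prescribe the second coordinate of $p$ to be $0$, so that $p=(x,0)$. Impose
\begin{gather*}
\Sum(e_1,q_a;s),\qquad \Sum(e_1,q_0;t),\qquad \Sum(p,q_b;r),\qquad \Sum(p,q_d;r'),\\
\Par(t;r),\qquad \Par(s;r').
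\end{gather*}
The first line says that $x$ is a unit and that
\[
s=(1,y_a),\qquad t=(1,1),\qquad r=(x,y_b),\qquad r'=(x,y_d).
\]
The second line then says that $y_b=x$ and $y_d=y_ax$. As $y_b$ is a unit, the new vectors exist if and only if $y_ay_b=y_d$, and again they are unique.

Let $A$ be the partial matrix obtained after treating all equations. Every constraint uses its own rows, so no entry is prescribed twice, and the construction takes polynomial time. For every commutative ring $R$, reading off the second coordinates of the $q_a$ is a bijection from the realizations of $A$ over $R$ to $Y(R)$, natural in $R$. By lemma \ref{lem-framed} and Yoneda's lemma, $X(A)\cong Y$.
\end{proof}

For the applications, recall that a polynomial system can be rewritten in polynomial time using only equations of the forms
\begin{equation}\label{eq-normal}
x=1,\qquad x+x'=x'',\qquad xx'=x''.
\end{equation}
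To do so, one introduces unknowns for the intermediate results in the evaluation of the polynomials, building coefficients by doubling and powers by squaring. The equation $x=0$ is written as $x+x=x$.

\begin{corollary}\label{cor-fields}
For every field $K$, the problems $\MC_2(K)$ and $\Eq(K)$ reduce to each other in polynomial time. This remains true if the known entries are restricted to $\{0,1\}$.
\end{corollary}

\begin{proof}
The equations of $X(A)$ reduce $\MC_2(K)$ to $\Eq(K)$. For the converse, assume first that $K$ has at least three elements. Then every $x\in K$ is a difference of units, namely $x=(x+y')-y'$ for any $y'\notin\{0,-x\}$. In a system of the form \eqref{eq-normal}, replace each unknown by the difference of two new unknowns, expand, and move the negative terms across. The resulting unit system is solvable in units of $K$ if and only if the original system is solvable in $K$. Now apply theorem \ref{thm-universal}.

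Let $K=\FF_2$. Since $\Eq(\FF_2)$ is in NP, it suffices to reduce $3$-colorability to $\MC_2(\FF_2)$. Given a simple graph on $[n]$ without isolated vertices, put $a_{ii}=0$ for all $i$ and $a_{ij}=a_{ji}=1$ for all edges $ij$. In a completion $(u_i\cdot v_j)$ with $u_i,v_j\in\FF_2^2$, all vectors are nonzero, and $u_i$ is the unique nonzero vector orthogonal to $v_i$. For such vectors, $u_i\cdot v_j=1$ holds exactly if $v_i\ne v_j$. So a completion exists if and only if the graph can be properly colored by the three nonzero vectors of $\FF_2^2$.
\end{proof}

Since theorem \ref{thm-universal} gives an isomorphism, it also applies to the question of uniqueness. The class $\forall\RR$ consists of the complements of problems in $\exists\RR$.

\begin{corollary}
It is $\forall\RR$-complete to decide, for a rational matrix $Z$ of rank $2$ and a set $E$ of positions, whether $Z$ is the only real matrix of rank at most $2$ with the same entries on $E$.
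\end{corollary}

\begin{proof}
The property is expressed by a universal sentence of polynomial length. By \cite{Sch13}, it is $\exists\RR$-complete to decide whether finitely many homogeneous integer polynomials of degree at most $4$ have a nonzero common real zero. Let $C$ be their real zero set, which is a cone. Rewriting gives a system \eqref{eq-normal} whose real solution set is homeomorphic to $C$. The origin corresponds to an integer solution $\xi$ of polynomial size.

For each unknown $x$, substitute $x=y$ if its value at $\xi$ is nonzero, and $x=y-1$ otherwise. We get a unit system with scheme $Y$ such that $Y(\RR)$ is homeomorphic to an open neighborhood of the origin in $C$. Thus $Y(\RR)$ is a single point if and only if $C=\{0\}$. Take $A$ from theorem \ref{thm-universal}, and let $Z$ be the completion corresponding to $\xi$. Its vectors are obtained from the values of the unknowns by forming sums and inverting $2\times2$ matrices, so $Z$ is rational and can be computed in polynomial time.
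\end{proof}

\section{Integer points of $X(A)$}

We now parametrize the integer completions of an arbitrary partial matrix $A$. The argument rests on the familiar tree-like geometry of the Farey graph, but we only need the elementary estimates below. Another expression of this geometry is that $\SL_2(\ZZ)$ is virtually free, and equations in such groups are decidable by work of Dahmani and Guirardel \cite{DG10}. We do not use that theory.

Let $N=m+n$, and let $c\ge1$ bound the absolute values of the known entries. We regard rows and columns as the elements of one set $V$ of $N$ \emph{indices}. An index is \emph{active} if its row or column contains a nonzero known entry. For $w,w'\in\ZZ^2$ we write $[w,w']=\det(w,w')$.

The columns of an integer matrix of rank at most $2$ generate a free abelian group of rank at most $2$. So the matrix has the form $(u_i\cdot v_j)$ with $u_i,v_j\in\ZZ^2$. Rotating the $u_i$ by a right angle, we see that the integer completions of $A$ are the matrices $([w_i,w_j])$, with $i$ a row and $j$ a column, where $w\colon V\to\ZZ^2$ satisfies
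\begin{equation}\label{eq-det}
[w_i,w_j]=a_{ij}\qquad\text{for all }(i,j)\in E.
\end{equation}

\begin{definition}
Let $w$ be a solution of \eqref{eq-det}. A \emph{direction} of $w$ is a line in $\QQ^2$ spanned by a nonzero $w_i$. The \emph{direction graph} $\Gamma$ is the simple graph on the directions in which the directions of $w_i$ and $w_j$ are joined whenever $(i,j)\in E$ and $a_{ij}\ne0$. A \emph{block} of $\Gamma$ is a maximal $2$-connected subgraph or a bridge. The \emph{block forest} has a node for each direction and for each block, and it joins every block to the directions that it contains.
\end{definition}

As for any graph, the block forest has no cycles, each edge of $\Gamma$ lies in exactly one block, and a block stays connected when one of its vertices is removed.

Fix a solution $w$. For each direction $P$ choose a primitive vector $u_P\in\ZZ^2$ spanning it. A nonzero vector $w_i$ with direction $P$ equals $\lambda_iu_P$ for an integer $\lambda_i$. A nonzero known entry then has the form $\lambda_i\lambda_j[u_P,u_Q]$. It follows that
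\begin{equation}\label{eq-small}
|\lambda_i|\le c\quad\text{for active }i,\qquad\quad
|[u_P,u_Q]|\le c\quad\text{for adjacent }P,Q.
\end{equation}
Put
\[
D=Nc\,(Nc^2)^N,\qquad U(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}.
\]
The matrices $U(t)$ with $t\in\ZZ$ form the stabilizer of $e_1$ in $\SL_2(\ZZ)$.

\begin{lemma}\label{lem-block}
Let $B$ be a block and $P$ a direction in $B$. There is $h\in\SL_2(\ZZ)$ with $he_1=u_P$ such that, for every direction $Q$ in $B$, both coordinates of $h^{-1}u_Q$ have absolute value at most $D$.
\end{lemma}

\begin{proof}
Choose any $h\in\SL_2(\ZZ)$ with $he_1=u_P$. For $Q\ne P$ write $h^{-1}u_Q=(\alpha_Q,\beta_Q)$. Then $\beta_Q=[u_P,u_Q]$ is a nonzero integer. With $\zeta_Q=\alpha_Q/\beta_Q$ we have
\[
[u_Q,u_S]=\beta_Q\beta_S(\zeta_Q-\zeta_S)\qquad\text{for }Q,S\ne P.
\]
If $Q$ and $S$ are adjacent, this identity and \eqref{eq-small} give $|\zeta_Q-\zeta_S|\le c$. Any two directions $Q,S$ of $B\setminus\{P\}$ are joined by a path that avoids $P$ and has at most $N-2$ edges. Therefore
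\begin{equation}\label{eq-slope}
|\zeta_Q-\zeta_S|\le(N-2)c,
\end{equation}
and the identity above yields
\begin{equation}\label{eq-triple}
|[u_Q,u_S]|\le Nc\;|[u_P,u_Q]|\;|[u_P,u_S]|.
\end{equation}

Since $P$ was arbitrary, \eqref{eq-triple} holds for any three distinct directions of $B$. Let $P_0,P_1,\dots,P_l$ be a path in $B$. For $1\le r<l$, we apply \eqref{eq-triple} with $(P,Q,S)=(P_r,P_0,P_{r+1})$ and use \eqref{eq-small} to get
\[
|[u_{P_0},u_{P_{r+1}}]|\le Nc^2\,|[u_{P_0},u_{P_r}]|.
\]
By induction, $|[u_{P_0},u_{P_l}]|\le c\,(Nc^2)^{l-1}\le(Nc^2)^N$. In particular, $|\beta_Q|\le(Nc^2)^N$ for all $Q$ in $B\setminus\{P\}$.

Replacing $h$ by $hU(t)$ keeps the $\beta_Q$ and subtracts $t$ from every $\zeta_Q$. So we may assume that $\zeta_Q\in[0,1)$ for one $Q$ in $B\setminus\{P\}$. By \eqref{eq-slope}, we then have $|\zeta_Q|\le Nc$ for all of them, and hence $|\alpha_Q|\le D$.
\end{proof}

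It remains to glue the blocks. In each component of the block forest, choose a direction as the root. Every block $B$ then has a parent direction, and every direction other than a root has a parent block.

Let $B$ be a block with parent $P$, and let $h_B$ be the matrix given by lemma \ref{lem-block}. For each other direction $Q$ of $B$, choose $M_Q\in\SL_2(\ZZ)$ with first column $h_B^{-1}u_Q=(\alpha,\beta)$. We can keep all entries of $M_Q$ bounded by $D$ in absolute value. Namely, take the second column $(\gamma,\delta)$ with $0\le\delta<|\beta|$ and $\alpha\delta-\beta\gamma=1$; then $|\gamma|\le\max(|\alpha|,1)$.

The \emph{type} of $w$, with the choices made so far, consists of the following data:
\begin{itemize}
\item the set of indices $i$ with $w_i\ne0$ and its partition according to direction,
\item the parts of this partition that were chosen as roots,
\item the integers $\lambda_i$ for active $i$, and the matrices $M_Q$.
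\end{itemize}
The partition and $A$ determine $\Gamma$ and its block forest. Since the $\lambda_i$ and the $M_Q$ are bounded, only finitely many types occur.

From the type of $w$ we now produce a family of solutions. Its parameters are a matrix $g_P\in\SL_2(\ZZ)$ for each root $P$, an integer $t_B$ for each block $B$, and an integer $\mu_i$ for each inactive index $i$ with $w_i\ne0$. For active $i$ put $\mu_i=\lambda_i$. If $Q$ has the parent block $B$, and $B$ has the parent $P$, define recursively
\[
g_Q=g_P\,U(t_B)\,M_Q.
\]
Finally, put $w'_i=\mu_i\,g_Qe_1$ if $w_i$ has direction $Q$, and $w'_i=0$ if $w_i=0$.

Let us check that $w'$ solves \eqref{eq-det} for all values of the parameters. If a known entry $a_{ij}$ is zero, then one of $w_i,w_j$ is zero or both have the same direction. In either case $[w'_i,w'_j]=0$. If $a_{ij}\ne0$, then $i$ and $j$ are active, and their directions lie in a common block $B$, with parent $P$ say. For every direction $Q$ of $B$ we have
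\begin{equation}\label{eq-move}
g_Qe_1=g_P\,U(t_B)\,h_B^{-1}u_Q.
\end{equation}
For $Q\ne P$ this is the definition of $g_Q$, and for $Q=P$ it holds because $h_B^{-1}u_P=e_1$ is fixed by $U(t_B)$. So $w'_i$ and $w'_j$ are the images of $w_i$ and $w_j$ under the same element of $\SL_2(\ZZ)$, and $[w'_i,w'_j]=a_{ij}$.

The family contains $w$ itself. To see this, take $\mu_i=\lambda_i$ for all $i$ with $w_i\neq 0$, and choose $g_P$ with $g_Pe_1=u_P$ for each root $P$. Suppose inductively that $g_Pe_1=u_P$ for the parent $P$ of a block $B$. Then $g_P^{-1}h_B$ fixes $e_1$, so we can choose $t_B$ with $g_PU(t_B)=h_B$. By \eqref{eq-move}, we get $g_Qe_1=u_Q$ for all $Q$ in $B$. Hence $w'=w$.

The family also contains a small solution. Take $g_P$ to be the identity for each root, all $t_B=0$, and $\mu_i=0$ for inactive $i$. Each $g_Q$ is then a product of fewer than $N$ matrices with entries bounded by $D$, so its entries are bounded by $(2D)^N$. Thus the coordinates of all $w'_i$ are bounded by $c\,(2D)^N$.

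The entries $[w'_i,w'_j]$ are integer polynomials in the $t_B$, the $\mu_i$ and the entries of the matrices at the roots. By a theorem of Vaserstein \cite{Vas10}, $\SL_2(\ZZ)$ is the image of a map $\ZZ^{46}\to\ZZ^{2\times2}$ given by integer polynomials. So all parameters can be replaced by free integers, and we have shown:

\begin{theorem}[Integer points of $X(A)$]\label{thm-integer}
The set $X(A)(\ZZ)$ is the union of the images of finitely many maps $\ZZ^k\to\ZZ^{m\times n}$ given by integer polynomials. If it is not empty, it contains a matrix whose entries have absolute value at most $2c^2(2D)^{2N}$, and hence have $O(N^2\log(Nc))$ bits.
\end{theorem}

\begin{corollary}\label{cor-np}
The problem $\MC_2(\ZZ)$ is NP-complete, and it remains so for known entries in $\{0,1\}$.
\end{corollary}

\begin{proof}
By theorem \ref{thm-integer}, a partial matrix that has an integer completion has one of polynomial size, and this serves as a certificate. For hardness we use the NP-complete problem one-in-three satisfiability without negations \cite{Sch78}. The units of $\ZZ$ are $\pm1$, and three of them satisfy $y_a+y_b+y_d+1=0$ if and only if exactly one equals $1$. So an instance translates into a unit system with one equation per clause, and theorem \ref{thm-universal} applies.
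\end{proof}

\begin{corollary}
The conic $\Spec\ZZ[x,y]/(x^2-2y^2-1)$ is not isomorphic to any $X(A)$. Thus the torus in theorem \ref{thm-main}(a) cannot be replaced by an affine space.
\end{corollary}

\begin{proof}
The conic has infinitely many integer points. If it were isomorphic to $X(A)$, one of the maps in theorem \ref{thm-integer} would be nonconstant. This map satisfies the equations of $X(A)$ identically, so it would give polynomials $x,y$, not both constant, with $(x+\sqrt2\,y)(x-\sqrt2\,y)=1$. But both factors are then constant, a contradiction.
\end{proof}

The use of Vaserstein's theorem cannot be avoided in the first statement of theorem \ref{thm-integer}. For the framed $3\times3$ partial matrix whose only further known entry is $a_{33}=1$, the scheme $X(A)$ is given by $z_{31}z_{13}+z_{32}z_{23}=1$, so its integer points are a copy of $\SL_2(\ZZ)$. The size bound and corollary \ref{cor-np} do not depend on that theorem.

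\begin{thebibliography}{BCP22}

\bibitem[BCP22]{BCP22}
D.~Bertsimas, R.~Cory-Wright and J.~Pauphilet, \emph{Mixed-projection conic optimization: a new paradigm for modeling rank constraints}, Oper. Res. \textbf{70} (2022), 3321--3344.

\bibitem[Ber17]{Ber17}
D.~I. Bernstein, \emph{Completion of tree metrics and rank 2 matrices}, Linear Algebra Appl. \textbf{533} (2017), 1--13.

\bibitem[BFS99]{BFS99}
J.~F. Buss, G.~S. Frandsen and J.~O. Shallit, \emph{The computational complexity of some problems of linear algebra}, J. Comput. System Sci. \textbf{58} (1999), 572--596.

\bibitem[DG10]{DG10}
F.~Dahmani and V.~Guirardel, \emph{Foliations for solving equations in groups: free, virtually free, and hyperbolic groups}, J. Topol. \textbf{3} (2010), 343--404.

\bibitem[ELV13]{ELV13}
M.~E.-Nagy, M.~Laurent and A.~Varvitsiotis, \emph{Complexity of the positive semidefinite matrix completion problem with a rank constraint}, in: Discrete Geometry and Optimization, Fields Inst. Commun. \textbf{69}, Springer, 2013, 105--120.

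\bibitem[Mn\"e88]{Mne88}
N.~E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, in: Topology and Geometry, Rohlin Seminar, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 527--543.

\bibitem[Pee96]{Pee96}
R.~Peeters, \emph{Orthogonal representations over finite fields and the chromatic number of graphs}, Combinatorica \textbf{16} (1996), 417--431.

\bibitem[Sch13]{Sch13}
M.~Schaefer, \emph{Realizability of graphs and linkages}, in: Thirty Essays on Geometric Graph Theory, Springer, 2013, 461--482.

\bibitem[Sch78]{Sch78}
T.~J. Schaefer, \emph{The complexity of satisfiability problems}, Proc. 10th ACM Symposium on Theory of Computing, 1978, 216--226.

\bibitem[Shi16]{Shi16}
Y.~Shitov, \emph{How hard is the tensor rank?}, arXiv:1611.01559.

\bibitem[Vas10]{Vas10}
L.~Vaserstein, \emph{Polynomial parametrization for the solutions of Diophantine equations and arithmetic groups}, Ann. of Math. \textbf{171} (2010), 979--1009.

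\end{thebibliography}

\end{document}
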